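\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Free multiplicative convolution on rays:\\ beyond $k$-divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arizmendi proved that a $k$-symmetric measure $\mu$ on $k$ rays has a free multiplicative convolution with any measure $\nu$ on $[0,\infty)$, and that $(\mu\boxtimes\nu)^k=\mu^k\boxtimes\nu^{\boxtimes k}$. We determine the exact range of this phenomenon. For any closed cone with empty interior, we find all probability measures on the cone whose convolutions with positive measures exist on that cone. No symmetry and no moments are assumed.

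First, we extend the identity from $z\mapsto z^k$ to piecewise power maps with a real exponent $p\ge1$. This covers measures on unequally spaced rays and on infinitely many rays.

Second, we prove that there are no other examples. In particular, the compactly supported ones are, up to a rotation, the $k$-divisible measures with real $k$-th power.

Finally, for finitely many rays, we show that nothing is gained by letting the rays depend on $\nu$.
\end{abstract}

\section*{Introduction}

Write $\M$ and $\M^+$ for the probability measures on $\R$ and on $[0,\infty)$, and $\M_b^+$ for the compactly supported members of $\M^+\setminus\{\delta_0\}$. For a measure $\mu$ on $\C$, let $\mu^k$ be its image under $s\mapsto s^k$. A random variable is \emph{$k$-divisible} if its moments of order not divisible by $k$ vanish. A measure $\mu$ is \emph{$k$-symmetric} if it is invariant under rotation by $2\pi/k$ and $\mu^k\in\M^+$.

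The Main Theorem of Arizmendi \cite{Ar} concerns a positive element $x$ and a $k$-divisible element $y$ free from it. It says that $(xy)^k$ has the moments of $y^kx_1\cdots x_k$, where the $x_i$ are free copies of $x$. Hence, for $\mu$ $k$-symmetric and $\nu\in\M^+$, the convolution $\mu\boxtimes\nu$ exists on the rays that carry $\mu$, and
\begin{equation}\label{ar}
(\mu\boxtimes\nu)^k=\mu^k\boxtimes\nu^{\boxtimes k}.
\end{equation}
The case $k=2$ is due to Arizmendi and P\'erez-Abreu \cite{APA}. The combinatorics of \eqref{ar} was developed in \cite{AV}, and Hall and Perales \cite{HP} recently met this convolution in the repeated differentiation of polynomials. On the real line symmetry is unnecessary \cite{BV93}, and the analytic theory there was completed by Arizmendi, Hasebe and Kitagawa \cite{AHK}. For other sets of rays we know of no result without $k$-divisibility, and of no converse.

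In this paper we find the necessary and sufficient condition, together with the form that \eqref{ar} takes in general.

Several ideas come from earlier work. The resolvent computation in Section~3 follows Haagerup \cite{Ha} and Lehner \cite{Le}. The exchange of a real power of $z$ for a real $\boxtimes$-power occurs, for Boolean stable mixtures on $\R$, in \cite{AH,AHK}. Our balance condition is the $S$-property of potential theory (see \cite{MR}) for rays. The complex Burgers equation is the usual tool for free Brownian motions (see \cite{Bi}), and the convexity in Lemma~\ref{est} is of the kind known for mean field games \cite{GS}.

Section 1 states the results, and Sections 2 and 3 contain preliminaries. We prove the extension of \eqref{ar} in Section 4 and describe balanced measures in Section 5. In Section 6 we prove the converse, which completes the Main Theorem, and draw its consequences. Section 7 treats rays that depend on $\nu$.

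\section{Statement of Results}

A \emph{thin cone} is a closed union $C$ of rays from the origin with empty interior. A direction $\theta\in\R$ is \emph{regular} if $e^{-i\theta}\notin C$. For a probability measure $\mu$ on $C$, the function
\[
\psi_\mu(z)=\int\frac{zs}{1-zs}\,\mu(ds)
\]
is holomorphic where $\arg z$ is regular. A statement about $z$ holds \emph{near the vertex} if, for some thin cone, it holds for all sufficiently small $z$ in each closed sector of regular directions.

First we say what the convolution is. Let $(\mathcal A,\phi)$ be a von Neumann algebra with a faithful normal tracial state. Let $y$ be a normal affiliated operator whose distribution $\mu$ is carried by a thin cone, and let $x\ge0$ be $*$-free from $y$ with distribution $\nu\in\M_b^+$. We will see that $1-zxy$ has a bounded inverse near the vertex.

\begin{defi}\label{prod}
We say that $\mu\boxtimes\nu$ \emph{exists} and equals $\lambda$ if $\lambda$ is a probability measure on a thin cone and $\phi((1-zxy)^{-1})=1+\psi_\lambda(z)$ near the vertex.
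\end{defi}

There is at most one such $\lambda$. For bounded $y$ the condition says that $\lambda$ has compact support and the moments of $xy$, as in \cite{Ar}.

Second, we introduce the maps that replace $z^k$.

\begin{defi}
Let $p\ge1$, and let $\gamma:\R\to[0,\pi]$ be continuous, onto, $2\pi$-periodic, and of one of the following types.
\begin{enumerate}[(I)]
\item $\gamma$ is piecewise linear with slopes $\pm p$ and finitely many pieces per period.
\item $\gamma=\pi-p\dist(\cdot,B)$, where $B\subset\R$ is closed, nowhere dense and $2\pi$-periodic.
\end{enumerate}
The \emph{folding} of exponent $p$ given by $\gamma$ is
\[
\Gamma(re^{i\theta})=r^pe^{\pm i\gamma(\theta)},
\]
where the sign is that of $\gamma'(\theta)$, and is immaterial where $\gamma\in\{0,\pi\}$. Let $\rho\in\M$, with $\rho\in\M^+$ in type (II). We write $\mu=\Gamma^*\rho$ if $\mu$ is a probability measure and $\psi_\mu=\psi_\rho\circ\Gamma$ almost everywhere.
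\end{defi}

The map $\Gamma(z)=z^k$ is a folding. For it, $\Gamma^*\rho$ is the measure $\mu$ that is invariant under rotation by $2\pi/k$ and has $\mu^k=\rho$.

Third, we need an intrinsic condition. Let $\sigma_\mu$ be the image of $\mu|_{\C\setminus\{0\}}$ under $s\mapsto-\arg s$, regarded as a periodic measure on $\R$.

\begin{defi}
The measure $\mu$ is \emph{balanced} if the atoms of $\sigma_\mu$ are isolated in $\supp\sigma_\mu$ and dense in it, and every atom $\beta$ satisfies, for all small $\delta>0$,
\begin{equation}\label{mirror}
\psi_\mu(re^{i(\beta+\delta)})=\overline{\psi_\mu(re^{i(\beta-\delta)})},\qquad r>0.
\end{equation}
\end{defi}

For finitely many rays this says that, along each ray with mass, the logarithmic potential of the other rays has zero normal derivative.

Let $\nu_t\in\M_b^+$ be the measure with $S$-transform $e^{-tu}$. Up to a dilation it is the law of the free positive multiplicative Brownian motion \cite{BV92,Bi}.

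\begin{mthm}
Let $\mu\ne\delta_0$ be a probability measure on a thin cone $C$. The following statements are equivalent.
\begin{enumerate}[{\rm(1)}]
\item For every $\nu\in\M_b^+$, the measure $\mu\boxtimes\nu$ exists and is carried by $C$.
\item For some $T>0$, this holds for $\nu=\nu_t$, $0<t\le T$.
\item $\mu$ is balanced.
\item $\mu=\Gamma^*\rho$ for some folding $\Gamma$ and some $\rho$.
\end{enumerate}
In this case, if $p$ is the exponent of $\Gamma$, then
\begin{equation}\label{main}
(\Gamma^*\rho)\boxtimes\nu=\Gamma^*\big(\rho\boxtimes\nu^{\boxtimes p}\big).
\end{equation}
The right-hand side is a probability measure on $C$ for every $\nu\in\M^+$.
\end{mthm}

For $\Gamma(z)=z^k$, formula \eqref{main} is \eqref{ar}. As in \cite{Ar}, its right-hand side can serve as the definition when $\nu$ is unbounded. Rotational symmetry is forced for bounded variables, but not in general.

\begin{cor}\label{bounded}
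Suppose that $\mu$ gives no mass to some annulus $r_1<|s|<r_2$, for instance that it has compact support. Then {\rm(1)--(4)} hold if and only if, for some $k\ge1$, $\mu$ is invariant under rotation by $2\pi/k$ and $\mu^k$ is carried by a line through $0$.
\end{cor}

\begin{cor}\label{angles}
Let $a_1,\dots,a_n>0$ have sum $1$. Given $n$ open rays in cyclic order, there is a balanced measure with mass $a_j$ on the $j$-th ray if and only if the angle from the $j$-th ray to the next is $\pi(a_j+a_{j+1})$ for all $j$ modulo $n$.
\end{cor}

In particular, any three rays whose consecutive angles are less than $\pi$ occur.

\begin{exa}
Let $\Gamma(z)=z^2$ for $|\arg z|<3\pi/4$ and $\Gamma(z)=-z^2$ in the remaining sector. By Lemma~\ref{exist}, $\mu=\Gamma^*\delta_1$ consists of an atom of mass $1/2$ at $1$ and the density $r\,dr/(\pi(1+r^4))$ on each of the rays $re^{\pm3\pi i/4}$. It has no rotational symmetry, and $\mu\boxtimes\nu=\Gamma^*(\nu\boxtimes\nu)$ lives on the same three rays.
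\end{exa}

Finally, for finitely many rays the cone need not be fixed in advance.

\begin{thm}\label{moving}
Let $\mu\neq\delta_0$ be carried by finitely many rays. Suppose that, for $0<t\le T$, the measure $\mu\boxtimes\nu_t$ exists and is carried by finitely many rays, whose number and position may depend on $t$. Then $\mu$ is balanced.
\end{thm}

A single measure $\nu$ is not enough in these statements (Remark~\ref{single}). We do not treat infinite families of rays that vary with $\nu$.

\section{Preliminaries on the $\psi$-transform}

We use the coordinate $\zeta=\xi+i\theta=\log z$. Let $\mu$ be a probability measure on a thin cone and put $m=1-\mu(\{0\})$. Let $\tilde\mu$ be the image of $\mu|_{\C\setminus\{0\}}$ under $s\mapsto-\log s$. On the cylinder $\C/2\pi i\mathbb Z$ we have
\[
\Psi_\mu(\zeta):=\psi_\mu(e^\zeta)=(K*\tilde\mu)(\zeta),\qquad K(\zeta)=\frac{e^\zeta}{1-e^\zeta}.
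\]
We write $\Psi_\mu=v+iw$. For $\varphi\in C_c^\infty(\R)$ real, put $\langle f,\varphi\rangle(\theta)=\int f(\xi+i\theta)\varphi(\xi)\,d\xi$. ``The line $\theta$'' means $\R+i\theta$.

\begin{lem}\label{basic}
\begin{enumerate}[{\rm(a)}]
\item At distance at least $\delta$ from $\supp\tilde\mu$, the function $\Psi_\mu$ and its first two derivatives are bounded in terms of $\delta$ alone. On a closed strip of regular directions, $\Psi_\mu$ tends uniformly to $0$ as $\xi\to-\infty$ and to $-m$ as $\xi\to+\infty$, and these derivatives are bounded in $L^1(d\xi)$ independently of $\mu$.
\item $\Psi_\mu$ is uniformly locally integrable and $\bar\partial\Psi_\mu=-\pi\tilde\mu$. That is,
\begin{equation}\label{CR}
v_\theta=-w_\xi,\qquad w_\theta=v_\xi+2\pi\tilde\mu,\qquad\text{and so}\qquad\Delta w=2\pi\,\partial_\theta\tilde\mu.
\end{equation}
\item $\langle\Psi_\mu,\varphi\rangle$ is bounded, uniformly in $\mu$ and over the translates of $\varphi$. Up to null sets, $\langle v,\varphi\rangle$ is Lipschitz and $\langle w,\varphi\rangle$ has locally bounded variation, with jump $2\pi\int_{\R+i\beta}\varphi\,d\tilde\mu$ at $\beta$.
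\item For all regular $\theta$, and for almost all $\theta$, we have $\int|w|\,d\xi\le\pi$. The function $A(\theta)=\int w\,d\xi$ satisfies $A'=2\pi\sigma_\mu-m$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $K+1/\zeta$ is holomorphic and bounded for $|\theta|\le\pi$, and $K$ tends exponentially fast to $0$ and $-1$ as $\xi\to\mp\infty$. This gives (a) and (b). It also gives the bound in (c), because the Cauchy integral of $\varphi$ is bounded. The rest of (c) follows by testing \eqref{CR} against $\varphi$. For (d), note that
\begin{equation}\label{kernel}
\im K(\xi+i\theta)=\frac{\sin\theta}{2(\cosh\xi-\cos\theta)},\qquad\int\im K(\xi+i\theta)\,d\xi=\pi-\theta\quad(0<\theta<2\pi),
\end{equation}
and integrate against $\tilde\mu$.
\end{proof}

\begin{rem}\label{dense}
A function of locally bounded variation that vanishes on a dense open set vanishes almost everywhere. So, by (c), an identity between two functions $\Psi_\mu$, or between $\Psi_\mu$ and a holomorphic function on a horizontal strip or half-strip, holds almost everywhere once it holds for a dense open set of directions. In particular, the values of $\psi_\mu$ near the vertex determine $\mu$.
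\end{rem}

\begin{lem}\label{liou}
Let $F$ be $2\pi i$-periodic and uniformly locally integrable, and suppose that $\alpha=-\bar\partial F/\pi$ is a finite positive measure on the cylinder. Suppose that $F$ is holomorphic on a horizontal strip and tends to $0$ and $-m$, with $m\le1$, as $\xi\to\mp\infty$ along one of its lines. Then $F=\Psi_\mu$ for a probability measure $\mu$ with $\tilde\mu=\alpha$.
\end{lem}

\begin{proof}
The function $F-K*\alpha$ is entire, and it is bounded by the mean value property. The limit at $-\infty$ shows that it is zero. The limit at $+\infty$ shows that $\alpha$ has mass $m$. Put the remaining mass at the origin.
\end{proof}

\section{Preliminaries on Free Probability}

\subsection{Measures on the real line}

For $\nu\in\M_b^+$, let $\chi_\nu$ be the inverse of $\psi_\nu$ near $0$. The $S$-transform $S_\nu(u)=\chi_\nu(u)(1+u)/u$ is holomorphic near $0$, and $S_\nu(0)>0$. For $\nu\in\M^+$ and real $p\ge1$, the power $\nu^{\boxtimes p}\in\M^+$, with $S$-transform $S_\nu^p$, exists by \cite{BB}. It belongs to $\M_b^+$ if $\nu$ does, since $S_\nu^p$ is then holomorphic at $0$.

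Put $\eta_\rho=\psi_\rho/(1+\psi_\rho)$, so that $\im\eta_\rho$ and $\im\psi_\rho$ have the same sign. We quote \cite[Theorem 1.3 and Section 2.1]{AHK}, with arguments taken in $(0,2\pi)$.

\begin{prop}\label{sub}
Let $\rho\in\M$ and $\kappa\in\M^+$ differ from $\delta_0$. For $z\in\C^+$,
\[
\arg z\le\arg\eta_\rho(z)\le\arg z+\pi,\qquad\arg z\le\arg\eta_\kappa(z)<\pi.
\]
There are holomorphic maps $\omega_1:\C^+\to\C^+$ and $\omega_2:\C^+\to\C\setminus[0,\infty)$, with nontangential limit $0$ at $0$, such that
\[
\eta_{\rho\boxtimes\kappa}(z)=\eta_\rho(\omega_1(z))=\eta_\kappa(\omega_2(z))=\omega_1(z)\omega_2(z)/z.
\]
\end{prop}

\subsection{Measures on thin cones}

We will use a consequence of Rouch\'e's theorem. If $f$ is holomorphic at the small points of a sector and $f(z)/z$ has a positive limit at $0$, then $f$ covers the small points of any strictly smaller sector.

\begin{prop}\label{res}
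In the setting of Definition~\ref{prod}, $1-zxy$ has a bounded inverse near the vertex. A probability measure $\lambda$ on a thin cone equals $\mu\boxtimes\nu$ if and only if
\begin{equation}\label{S}
\psi_\lambda\big(zS_\nu(\psi_\mu(z))\big)=\psi_\mu(z)\quad\text{near the vertex.}
\end{equation}
\end{prop}

\begin{proof}
Let $z\to0$ in a closed regular sector, and put $u=\psi_\mu(z)$ and $\chi=\chi_\nu(u)$. The operators
\[
a=\frac{\chi}{u}\,x(1-\chi x)^{-1}-1,\qquad b=(1-zy)^{-1}-(1+u)
\]
are centered, $*$-free and uniformly bounded. (The quotient $\chi/u$ is holomorphic at $u=0$.) By dominated convergence $\|b\|_2\to0$. In the algebra of affiliated operators,
\begin{align*}
&(1-\chi x)^{-1}\big(1-zS_\nu(u)xy\big)(1-zy)^{-1}\\
&\qquad=(1+u+ua)(1+u+b)-(1+u)(1+a)(u+b)=1+u-ab.
\end{align*}
The product of two centered $*$-free operators has spectral radius $\|a\|_2\|b\|_2$ \cite[Proposition 4.1]{HL}. Hence, for small $z$, we have the norm convergent series
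\[
\big(1-zS_\nu(u)xy\big)^{-1}=\sum_{n\ge0}(1+u)^{-n-1}(1+u+b)(ab)^n(1+u+ua).
\]
Every nonconstant word here alternates in $a$ and $b$, so the trace is $1+u$. Both claims follow from the covering property of $z\mapsto zS_\nu(\psi_\mu(z))$.
\end{proof}

The assertions made after Definition~\ref{prod} follow from Remark~\ref{dense}. The usual convolution of $\rho\in\M$ and $\kappa\in\M_b^+$ satisfies \eqref{S}. Indeed, for small nontangential $z$, Proposition~\ref{sub} gives $\omega_2=\chi_\kappa(\psi_\rho(\omega_1))$. So $z=\omega_1S_\kappa(\psi_\rho(\omega_1))$, and the covering property applies to $\omega_1$.

\section{Foldings}

In this section we prove \eqref{main}. A \emph{crease} of a folding is a local extremum of $\gamma$ in type (I), and the midpoint of a component of $\R\setminus B$ in type (II).

\begin{lem}\label{exist}
Let $\rho\ne\delta_0$. In type {\rm(I)}, $\Gamma^*\rho$ exists if and only if, for each crease $\beta$ with $c=\gamma(\beta)\in(0,\pi)$,
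\begin{equation}\label{sign}
\pm\im\psi_\rho(re^{ic})\ge0\quad\text{for all }r>0,
\end{equation}
with $+$ at a minimum and $-$ at a maximum. In type {\rm(II)}, $\Gamma^*\rho$ always exists and every crease is an atom of $\sigma_{\Gamma^*\rho}$. In both types, $\sigma_{\Gamma^*\rho}$ is carried by the closure of the set of creases.
\end{lem}

\begin{proof}
We apply Lemma~\ref{liou} to $F(\zeta)=\psi_\rho(\Gamma(e^\zeta))$. It is holomorphic away from the closure of the set of crease lines. Lemma~\ref{basic} for $\rho$ gives the required integrability and limits. It remains to examine $\alpha=-\bar\partial F/\pi$.

Consider type (I). Near a crease with $c\in\{0,\pi\}$ we have $F(\zeta)=\Psi_\rho(p(\zeta-i\beta)+ic)$ on both sides. So $\alpha$ is positive on the line $\beta$, with mass $\rho((0,\infty))/p$ or $\rho((-\infty,0))/p$ respectively. At any other crease the two boundary values of $F$ are conjugate, and the jump gives
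\begin{equation}\label{density}
d\alpha=\pm\frac1\pi\im\psi_\rho(e^{p\xi+ic})\,d\xi.
\end{equation}
This measure is finite by Lemma~\ref{basic}(d). It is positive exactly when \eqref{sign} holds.

In type (II) we have $\rho\in\M^+$, so $\im\psi_\rho>0$ on $\C^+$. All creases are minima, and the same computation gives each of them positive mass. Let $B_n$ consist of the endpoints of the components of $\R\setminus B$ of length at least $1/n$. Since $B$ is nowhere dense, the other components of $\R\setminus B_n$ have lengths tending uniformly to $0$. For large $n$, the set $B_n$ therefore defines a folding of type (I) with the same exponent, and it satisfies \eqref{sign}. The corresponding functions $F_n$ equal $F$ where $\gamma\le\pi/2$, and converge boundedly to $F$ almost everywhere elsewhere. So $\alpha$ is a distributional limit of positive measures of mass at most $1$, and is itself such a measure.
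\end{proof}

\begin{lem}\label{keep}
Let $\rho\in\M$, $\kappa\in\M^+$ and $0<c<\pi$. If $\im\psi_\rho\ge0$ on the ray $\arg z=c$, then $\im\psi_{\rho\boxtimes\kappa}\ge0$ on this ray. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
We may assume that $\rho,\kappa\ne\delta_0$. The function $\arg\eta_\rho$ is bounded and harmonic. It is at most $\pi$ on the ray, and has upper limit at most $\pi$ on $(0,\infty)$. By the Phragm\'en--Lindel\"of principle, $\im\eta_\rho\ge0$ for $0<\arg z\le c$.

Suppose that $\arg z=c$ and that $\eta=\eta_{\rho\boxtimes\kappa}(z)$ has negative imaginary part. From $\eta=\eta_\kappa(\omega_2)$ and $\eta_\kappa(\bar\omega)=\overline{\eta_\kappa(\omega)}$ we get $\pi<\arg\eta\le\arg\omega_2<2\pi$. Since $\omega_1=z\eta/\omega_2$ lies in $\C^+$, it follows that $0<\arg\omega_1\le c$. Then $\im\eta=\im\eta_\rho(\omega_1)\ge0$, a contradiction.

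For the reversed inequalities, replace $\rho$ by its image under $s\mapsto-s$, and $c$ by $\pi-c$.
\end{proof}

\begin{prop}\label{suff}
Let $\mu=\Gamma^*\rho\neq\delta_0$ and $\nu\in\M^+$. Then $\lambda=\Gamma^*(\rho\boxtimes\nu^{\boxtimes p})$ exists and $\supp\sigma_\lambda\subset\supp\sigma_\mu$. If $\nu\in\M_b^+$, then $\lambda=\mu\boxtimes\nu$.
\end{prop}

\begin{proof}
Put $\kappa=\nu^{\boxtimes p}$. Existence follows from the two lemmas. In type (II) the inclusion follows from Lemma~\ref{exist}. In type (I), suppose that a crease has no mass for $\mu$. Then either $\im\psi_\rho=0$ on the ray $\arg z=c$, or $\rho$ vanishes on the corresponding open half-line. Both properties pass to $\rho\boxtimes\kappa$, the first by Lemma~\ref{keep}. So the crease has no mass for $\lambda$.

For a dense open set of directions, $\Gamma$ is locally a nonreal branch of $e^{ia}z^p$ with $a\in\R$. For small $z$ in such directions, put $u=\psi_\mu(z)=\psi_\rho(\Gamma(z))$. Since $S_\nu(u)$ is close to a positive number,
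\[
\Gamma(zS_\nu(u))=\Gamma(z)S_\nu(u)^p=\Gamma(z)S_\kappa(u).
\]
By \eqref{S} for $\rho\boxtimes\kappa$, we get $\psi_\lambda(zS_\nu(u))=\psi_{\rho\boxtimes\kappa}(\Gamma(z)S_\kappa(u))=u$.
\end{proof}

\section{Balanced measures}

Let $\mu\ne\delta_0$ be balanced and carried by a thin cone. Write $\sigma=\sigma_\mu$ and $\Psi=\Psi_\mu$. For an atom $\beta$ of $\sigma$, put
\[
d_\beta=\pi\sigma(\{\beta\})/m,\qquad I_\beta=(\beta-d_\beta,\beta+d_\beta).
\]

\begin{lem}\label{vor}
The intervals $I_\beta$ are disjoint, and $I_\beta\cap\supp\sigma=\{\beta\}$. The set $B=\R\setminus\bigcup I_\beta$ is nowhere dense.
\end{lem}

\begin{proof}
By \eqref{mirror} and Lemma~\ref{basic}(d), $A(\beta\pm)=\pm md_\beta$. Since $A'\ge-m$, there is no atom in $(\beta,\beta+d_\beta]$, for the left limit of $A$ at an atom is negative. The same holds on the left of $\beta$. Atoms are dense in the support, so $I_\beta\cap\supp\sigma=\{\beta\}$. The function $A$ is positive on the right half of $I_\beta$ and negative on the left half, which gives disjointness.

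Any other point of $\supp\sigma$ is a limit of atoms whose masses tend to $0$, so $A$ vanishes there. Let $\theta$ lie in a component $(\beta,\beta')$ of $\R\setminus\supp\sigma$. If $A(\theta)>0$, then $A(\beta+)>0$, so $\beta$ is an atom and $\theta\in I_\beta$. Similarly, $A(\theta)<0$ gives $\theta\in I_{\beta'}$. Thus $A=0$ on $B$. Since $A'=-m$ on a dense open set, $B$ is nowhere dense.
\end{proof}

\begin{prop}\label{struct}
We have $\mu=\Gamma^*\rho$ for some folding $\Gamma$ and some $\rho$.
\end{prop}

\begin{proof}
The set $B$ contains no atoms. By Lemma~\ref{basic}(c), for $b\in B$ the distributional limit $g_b=\lim_{\theta\to b}\Psi(\cdot+i\theta)$ exists and is continuous in $b$. By analytic continuation, \eqref{mirror} holds for $0<\delta<d_\beta$. Hence
\begin{equation}\label{conj}
g_{\beta+d_\beta}=\overline{g_{\beta-d_\beta}}.
\end{equation}

\emph{Case 1: every $g_b$ is real.} The Lipschitz function $\langle v,\varphi\rangle$ has derivative $\langle w,\varphi'\rangle$, which vanishes almost everywhere on $B$. It takes equal values at the two ends of each $I_\beta$. So it is constant on $B$, and $g_b=g$ does not depend on $b$.

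Let $(b_0,b_0+2\ell)$ be a longest interval $I_\beta$, and put $p=\pi/\ell\ge1$. Define $G(\zeta)=\Psi(\zeta+ib_0)$ for $0<\im\zeta<2\ell$, and extend $G$ with period $2i\ell$. Its two boundary distributions on $\R$ agree, so it is holomorphic across $\R$. Thus $-\bar\partial G$ is a finite positive measure on the line $\ell$, repeated periodically. After rescaling, Lemma~\ref{liou} gives $G(\zeta)=\psi_\rho(-e^{p\zeta})$ with $\rho\in\M^+$.

Consider the strip over a half of some $I_\beta$, with endpoint $b\in B$. There $\Psi(\zeta)-G(\zeta-ib)$ is holomorphic, and its boundary distribution on the line $b$ is zero. Its extension by zero across that line is holomorphic, so it vanishes. On almost every line $b\in B$ both functions equal $g$. Hence $\Psi(\zeta)=G(\zeta-ib(\theta))$ almost everywhere, where $b(\theta)$ is the point of $B$ nearest to $\theta$. This says that $\mu=\Gamma^*\rho$ with $\gamma=\pi-p\dist(\cdot,B)$.

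\emph{Case 2: some $g_b$ is not real.} We claim that $B$ is discrete. An accumulation point $b$ of $B$ is a limit of distinct atoms $\beta_n$. By \eqref{mirror},
\[
|\langle w,\varphi\rangle(\beta_n+)|\le\pi\|\varphi\|_\infty\,\sigma(\{\beta_n\})\to0,
\]
so $g_b$ is real. Suppose that accumulation points exist. From any point of $B$, move to the right through consecutive points of $B$. We either reach an accumulation point or converge to one. By \eqref{conj}, $\im g_b$ only changes sign at each step. So every $g_b$ is real, a contradiction.

Enumerate $B$ increasingly as $(b_j)_{j\in\mathbb Z}$. The functions $g_{b_j}$ alternate between $g$ and $\bar g\ne g$, so a period contains an even number of the $b_j$. Define the periodic function $h=(-1)^j\dist(\cdot,B)$ on $[b_j,b_{j+1}]$, and let $[h_0,h_1]$ be its range. Let $J_j\ni b_j$ be the open interval between two consecutive atoms. Put
\[
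G_j(\zeta)=\Psi(\zeta+ib_j)\quad(j\text{ even}),\qquad G_j(\zeta)=\overline{\Psi(\bar\zeta+ib_j)}\quad(j\text{ odd}).
\]
Each $G_j$ is holomorphic on the strip over $h(J_j)$ and equals $g$ on $\R$. Together they define one holomorphic function $G$ on $h_0<\im\zeta<h_1$.

Extend $G$ by repeated reflection in the boundary lines, conjugating its values each time. The extension has period $2i(h_1-h_0)$. By \eqref{mirror}, near each boundary line it is a translate of $\Psi$ near an atom. So $-\bar\partial G$ is finite and positive on these lines. With $p=\pi/(h_1-h_0)\ge1$, Lemma~\ref{liou} gives $G(\zeta)=\psi_\rho(e^{p(\zeta-ih_0)})$ for some $\rho\in\M$. This says that $\mu=\Gamma^*\rho$ with $\gamma=p(h-h_0)$.
\end{proof}

\section{Main Theorem and first consequences}

It remains to show that (2) implies (3). A priori the support may contain no isolated ray, and no single ray need have mass. We therefore prove estimates on regular lines that do not depend on their distance from the cone.

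\subsection{The Burgers equation}

Suppose that $\mu\neq\delta_0$ and that $\lambda_t=\mu\boxtimes\nu_t$ exists for $0\le t\le T$, with $\lambda_0=\mu$. Put $\Psi(\zeta,t)=\Psi_{\lambda_t}(\zeta)$ and $E_t=\supp\sigma_{\lambda_t}$. Comparing \eqref{S} at two times gives
\begin{equation}\label{flow}
\Psi\big(\omega-(t-s)\Psi(\omega,s),t\big)=\Psi(\omega,s)
\end{equation}
for $e^\omega$ near the vertex. In particular $\lambda_t=\lambda_s\boxtimes\nu_{t-s}$ for $t>s$.

Fix $\delta>0$. By Lemma~\ref{basic}(a) and the contraction principle, there is $\tau(\delta)>0$ with the following property. If $|t-s|<\tau(\delta)$ and $\dist(\zeta,\supp\tilde\lambda_s)>\delta$, then the equation $\omega=\zeta+(t-s)\Psi(\omega,s)$ has a unique solution with $|\omega-\zeta|\le\delta/2$, analytic in $(\zeta,t)$. Put $\Phi(\zeta,t)=\Psi(\omega,s)$.

\begin{lem}\label{burg}
If $|t-s|<\tau(\delta)$, then $\Psi(\cdot,t)=\Phi(\cdot,t)$ where $\dist(\theta,E_s)>\delta$. Consequently $E_t$ is continuous in the Hausdorff distance, $m=1-\lambda_t(\{0\})$ is constant, and $\partial_t\Psi=\Psi\,\partial_\zeta\Psi$ for $\theta\notin E_t$.
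\end{lem}

\begin{proof}
As $\xi\to-\infty$ we have $\omega-\zeta\to0$. By \eqref{flow}, the two functions agree far to the left for a dense open set of directions. They then agree on these whole lines, and Remark~\ref{dense} applies. So $E_t$ lies within distance $\delta$ of $E_s$, and the roles of $s$ and $t$ can be exchanged. For the other claims, let $\xi\to+\infty$, and differentiate $\Phi$ at $t=s$.
\end{proof}

\subsection{Uniform estimates}

Assume now (2), and let ``regular'' refer to $C$. Write $\Psi=v+iw$, a function of $(\xi,\theta,t)$. For regular $\theta$,
\begin{equation}\label{B}
v_t=\tfrac12(v^2-w^2)_\xi,\qquad w_t=(vw)_\xi.
\end{equation}
Integrating the second equation shows that $A(\theta)$ does not depend on $t$. By Lemma~\ref{basic}(d), neither does $\sigma=\sigma_{\lambda_t}$.

\begin{lem}\label{est}
Let $I\subset(0,T)$ be a compact interval. On $\R\times I$, uniformly over regular $\theta$:
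\begin{enumerate}[{\rm(a)}]
\item $\iint w^2|\Psi_\xi|^2\,d\xi\,dt$ is bounded;
\item for each $\delta>0$, $\Psi$ is bounded on the set $\{|w|>\delta\}$;
\item $w$ is bounded and equicontinuous in $(\xi,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $Q(t)=\int w^2d\xi$ and $e(t)=\int w^2|\Psi_\xi|^2d\xi$. For fixed $\theta$ both are bounded on $[0,T]$. From \eqref{B},
\[
(w^2)_t=(vw^2)_\xi+w^2v_\xi,\qquad(w^2v_\xi)_t=(vw^2v_\xi-w^3w_\xi)_\xi+2w^2(v_\xi^2+w_\xi^2).
\]
Lemma~\ref{basic}(a) allows us to integrate in $\xi$, so $Q''=2e$. Since $\int|w|\,d\xi\le\pi$,
\[
\sup_\xi|w|^{5/2}\le\tfrac52\int|w|^{3/2}|w_\xi|\,d\xi\le\tfrac52\sqrt{\pi e}.
\]
Hence $Q\le c\,e^{1/5}$ with an absolute constant. The function $f(t)=t^4(T-t)^4$ satisfies $|f''|\le c_Tf^{1/5}$. Therefore
\[
2\int_0^Tfe=\int_0^Tf''Q\le c_T'\Big(\int_0^Tfe\Big)^{1/5},
\]
which bounds $\int fe$ in terms of $T$ alone.

(b) The map $(\xi,t)\mapsto\Psi(\xi+i\theta,t)$ is open at every point with $w\ne0$ and $0<t<T$. Indeed, near time $s$, Lemma~\ref{burg} writes it as the nonconstant holomorphic function $\Psi(\cdot,s)$ composed with $\omega=\xi+i\theta+(t-s)\Psi$. At $t=s$ the differential $d\omega=d\xi+\Psi\,dt$ is invertible. The same representation shows that the limits of $\Psi$ as $\xi\to\pm\infty$ are uniform in $t$.

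By (a) for a larger interval, there are times $t_1<\min I$ and $t_2>\max I$ at which $e$ is bounded independently of $\theta$. At these times $w^2$ is uniformly H\"older in $\xi$. So if $|w(\xi_0)|>\delta$, then $|w|>\delta/2$ on an interval around $\xi_0$ of a fixed length. The bound on $e$ controls the oscillation of $\Psi$ on this interval, and Lemma~\ref{basic}(c) controls a smooth average of $\Psi$ over it. Thus $|\Psi|\le M_\delta$ wherever $|w|>\delta$ and $t\in\{t_1,t_2\}$, with $M_\delta$ independent of $\theta$.

Let $X$ be the image of $\R\times[t_1,t_2]$ under $\Psi$, and let $D=\{u:\im u>\delta,\ |u|>M_\delta\}$. The set $X\cup\{0,-m\}$ is compact, so $X\cap D$ is bounded and closed in $D$. It is also open, since its points come from times in $(t_1,t_2)$. As $D$ is connected and unbounded, $X\cap D$ is empty. The lower half-plane is treated in the same way.

(c) Boundedness follows from (b). Put $Y=\sgn(w)(|w|-\delta)_+$. By (a), (b) and $\Psi_t=\Psi\Psi_\xi$, the integral $\iint|\nabla Y|^2$ is uniformly bounded, also over a slightly larger time interval.

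On any closed disc in $\R\times(0,T)$, the function $w$ attains its maximum and minimum on the boundary. A nonzero interior extremum is excluded by openness. By $w_t=vw_\xi+v_\xi w$, a zero of $w$ propagates along the curve $\dot\xi=-v$, which reaches the boundary.

We finish with the Courant--Lebesgue argument. For circles $\partial D_r$ with a common center, the Cauchy--Schwarz inequality gives
\[
\int_\varepsilon^{\sqrt\varepsilon}\big(\operatorname{osc}_{\partial D_r}Y\big)^2\,\frac{dr}{r}\le2\pi\iint|\nabla Y|^2.
\]
Hence $\operatorname{osc}_{D_\varepsilon}w\le2\delta+c_\delta|\log\varepsilon|^{-1/2}$ for small $\varepsilon$, and $\delta$ is arbitrary.
\end{proof}

Let $\beta\in\R$. By Lemma~\ref{basic}(c) and the Arzel\`a--Ascoli theorem, $w$ converges locally uniformly on $\R\times(0,T)$ as $\theta\to\beta\pm$ through regular directions. Call the limits $w_\beta^\pm$. The part of $\tilde\lambda_t$ on the line $\beta$ has density $(w_\beta^+-w_\beta^-)/2\pi$.

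From now on we take $w_\theta^+$ as the value of $w$ on every line $\theta$. For each $t$ this changes $w$ only on a null set. This version has the limits $w_\beta^\pm$ along all directions, is continuous away from the atoms of $\sigma$, and satisfies $\int|w|\,d\xi\le\pi$.

For regular $\theta_1<\theta_2$, write $[f]=f|_{\theta_2}-f|_{\theta_1}$ and $W=\int_{\theta_1}^{\theta_2}w\,d\theta$. As distributions on $\R\times(0,T)$,
\begin{equation}\label{cons}
[v]=-W_\xi,\qquad[v^2-w^2]=-2W_t.
\end{equation}
The first identity is \eqref{CR}. Together with \eqref{B}, it shows that $[v^2-w^2]+2W_t$ does not depend on $\xi$. Translate a test function towards $\xi=-\infty$. Both terms tend to zero, because $\Psi\to0$ on the two lines and $W$ is integrable. This proves the second identity.

\begin{lem}\label{nomass}
\begin{enumerate}[{\rm(a)}]
\item Let $R$ be a relatively compact open rectangle in $\R\times(0,T)$, let $J$ be a bounded open interval, and let $\delta>0$. Suppose that $w>\delta$, or that $w<-\delta$, for all $(\xi,t)\in R$ and $\theta\in J$. Then no $\tilde\lambda_t$ has mass in $\{\xi+i\theta:(\xi,t)\in R,\ \theta\in J\}$.
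\item For every $\beta$ we have $|w_\beta^+|=|w_\beta^-|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{est}, the functions $\Psi$ for regular $\theta\in J$ are bounded in $L^\infty(R)\cap H^1(R)$. By Rellich's theorem and Lemma~\ref{basic}(c), they have one-sided limits in $L^2(R)$ at every point of $\bar J$, taken from within $J$. Use the right limits to define $v$ for all $\theta\in J$. The bounds, the equation $w_t=(vw)_\xi$ and the identities \eqref{cons} pass to the limit. So on $R\times J$,
\[
v_\theta=-w_\xi\in L^2,\qquad(v^2-w^2)_\theta=-2(vw)_\xi\in L^2.
\]
The Sobolev chain rule gives $(w^2)_\theta=-2vw_\xi+2(vw)_\xi=2wv_\xi$. Since $w$ has one sign and stays away from $0$, we get $w_\theta=v_\xi$. Thus $w_{\xi\xi}+w_{\theta\theta}=0$. This holds for each fixed $t$, because $w$ is bounded and continuous in $t$. By \eqref{CR}, $\partial_\theta\tilde\lambda_t=0$ on the set in question. As $\tilde\lambda_t$ vanishes over the regular directions, it vanishes on the whole set.

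(b) Suppose that $w_\beta^+\ne0$ at a point. Then (a) applies to a small rectangle $R$ around it and to some $J=(\beta,\beta+\varepsilon)$. Let $v^+$ be the limit of $v$ in $L^2(R)$ as $\theta\downarrow\beta$. In \eqref{cons} let $\theta_1\uparrow\beta$ and $\theta_2\downarrow\beta$, so that $W\to0$ uniformly on $R$. As distributions on $R$,
\[
v|_{\theta_1}\to v^+,\qquad v^2|_{\theta_1}\to(v^+)^2-(w_\beta^+)^2+(w_\beta^-)^2.
\]
Pass to the limit in $v^2\ge2gv-g^2$ for smooth $g$, and then let $g\to v^+$ in $L^2(R)$. This gives $|w_\beta^-|\ge|w_\beta^+|$ on $R$. The inequality is trivial where $w_\beta^+=0$, and the opposite one is proved in the same way.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{prop}\label{nec}
If {\rm(2)} holds, then $\mu$ is balanced.
\end{prop}

\begin{proof}
Fix $t\in(0,T)$.

\emph{The atoms are dense.} Let $J$ be an open interval containing no atom of $\sigma$. On the strip over $J$ the function $w$ is continuous. By Lemma~\ref{nomass}(a), it is harmonic where it is nonzero. So its positive and negative parts are subharmonic, and $2\pi\partial_\theta\tilde\lambda_t=\Delta w$ is a locally finite measure. For $\varphi\in C_c^\infty(\R)$, the $\theta$-marginal of $\varphi(\xi)\tilde\lambda_t$ therefore has a density of locally bounded variation on $J$. This density vanishes on the regular directions, hence almost everywhere. So $\sigma(J)=0$.

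\emph{Reflection at an atom.} Let $\beta$ be an atom. Then $w_\beta^+>w_\beta^-$ near some point $(\xi_0,t)$, and Lemma~\ref{nomass}(b) gives $w_\beta^+=-w_\beta^->0$ there. By Lemma~\ref{nomass}(a), all the mass of $\tilde\lambda_t$ near $\xi_0+i\beta$ lies on the line $\beta$.

Write $\Psi=P+N$, where $P$ is the contribution of the mass on this line. The function $P$ takes conjugate values at points symmetric about the line. The function $N$ is holomorphic near $\xi_0+i\beta$, and there $\im N=(w_\beta^++w_\beta^-)/2=0$ on the line. By Schwarz reflection,
\begin{equation}\label{refl}
\Psi(\xi+i(\beta+\delta),t)=\overline{\Psi(\xi+i(\beta-\delta),t)}
\end{equation}
for $\xi$ near $\xi_0$ and small $\delta>0$. If $\beta\pm\delta$ are both regular, \eqref{refl} extends analytically to all $\xi$. Such $\delta$ are dense, so $A(\beta\pm)=\pm\pi\sigma(\{\beta\})$.

\emph{The atoms are isolated.} Since $A'\ge-m$, two atoms $\beta<\beta'$ satisfy
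\[
m(\beta'-\beta)\ge\pi\sigma(\{\beta\})+\pi\sigma(\{\beta'\}).
\]
So each atom is isolated among the atoms and, by the first step, in $\supp\sigma$.

Now \eqref{refl} extends to all $\xi$ and all $0<\delta<\dist(\beta,\supp\sigma\setminus\{\beta\})$. This range does not depend on $t$. Letting $t\to0$ and using Lemma~\ref{burg}, we obtain \eqref{mirror}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly (1) implies (2). Proposition~\ref{nec} gives (2)$\Rightarrow$(3), and Proposition~\ref{struct} gives (3)$\Rightarrow$(4). Proposition~\ref{suff} gives (4)$\Rightarrow$(1) and the last two assertions.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{bounded}]
A measure of the stated form is $\Gamma^*\rho$ with $\Gamma(z)=e^{ia}z^k$, for some $a\in\R$ and $\rho\in\M$.

Conversely, let $\mu$ be balanced and let $\beta$ be an atom of $\sigma_\mu$. The function $\psi_\mu$ is holomorphic on an annulus, where \eqref{mirror} extends to all $\delta$. The identity then extends to all $r$ whenever $\beta\pm\delta$ are regular. By Remark~\ref{dense}, $\mu$ is invariant under reflection in the corresponding ray.

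Let $\beta_0$ be an atom of maximal mass. Then $2\beta-\beta_0$ is again one, for every atom $\beta$. So the number $n$ of atoms in a period is finite. By the reflection symmetries they are equally spaced, and $\mu$ is invariant under rotation by $4\pi/n$. Take $k=n$ if $n$ is odd and $k=n/2$ if $n$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{angles}]
Necessity is Lemma~\ref{vor} with $m=1$. For sufficiency, choose $B$ so that the components of its complement are centered at the directions of the given rays and have lengths $2\pi a_j$. Take the folding of type (II), whose exponent is $p=1/\max a_j$, and take $\rho=\delta_1$. The $j$-th crease has $c=\pi-p\pi a_j$. By \eqref{density} and \eqref{kernel} its mass is $(\pi-c)/(\pi p)=a_j$. If $c=0$, the mass is $1/p=a_j$.
\end{proof}

\begin{rem}\label{single}
The family in (2) cannot be replaced by one arbitrary nondegenerate measure. Let $q=e^{2\pi i/3}$ and $\mu=\frac13(\delta_2+\delta_q+\delta_{\bar q})$. This measure is not balanced, by Corollary~\ref{bounded}. Its free cumulants $\kappa_n$ are real, with $\kappa_1=1/3$ and $\kappa_2=8/9$.

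By \cite{BV95}, a holomorphic function with real coefficients that is close enough to $z$ on a large enough disc is the $R$-transform of a measure on $\R$. So, for large $t$, the numbers $t\kappa_n$ are the free cumulants of a real measure supported within $O(\sqrt t)$ of $t/3$. By the compression formula \cite[Theorem 14.10]{NS}, $\mu\boxtimes((1-\frac1t)\delta_0+\frac1t\delta_1)$ exists and is carried by $[0,\infty)$.
\end{rem}

\section{The case of moving rays}

\begin{proof}[Proof of Theorem~\ref{moving}]
We keep the notation of Lemma~\ref{burg} and show that $E_t$ is constant. Since $E_t$ is continuous, the number of its points in a period is lower semicontinuous. By Baire's theorem, this number is locally constant on a dense open set $U\subset(0,T)$.

Fix $s\in U$ and a point of $E_s$, which we rotate to $0$. For a small $\delta$ and $t$ near $s$, the set $E_t\cap[-2\delta,2\delta]$ is a single point $\beta(t)$, which is continuous in $t$. Let $\alpha_t$ be the part of $\tilde\lambda_t$ on the line $\beta(t)$, regarded as a measure on $\R$.

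\emph{The velocity of the ray.} For $F(\zeta)=e^{-(\zeta-a)^2}$ with $a\in\R$, integrate over the boundary of the strip $|\theta|<\delta$. By Cauchy's formula and Lemma~\ref{burg},
\begin{equation}\label{cont}
L_F(t):=\int F(\xi+i\beta(t))\,d\alpha_t=-\frac1{2\pi i}\oint F\Psi\,d\zeta,\qquad L_F'(t)=\frac1{4\pi i}\oint F'\Psi^2\,d\zeta.
\end{equation}
At time $s$ write $\Psi=P+N$, where $P=K*\alpha_s$ and $N$ is bounded and holomorphic on the strip. In $L_F'(s)$, the term $P^2$ contributes a real number, because $P(\bar\zeta)=\overline{P(\zeta)}$. The term $N^2$ contributes nothing, and $2PN$ contributes $-\int F'N\,d\alpha_s$. Hence
\[
\im L_F'(s)=-\int F'\im N\,d\alpha_s.
\]
On the other hand, Taylor's formula and the continuity of $L_{F'}$ give
\[
\im L_F(t)=\beta(t)\Big(\int F'\,d\alpha_s+o(1)\Big)\qquad(t\to s).
\]
The last integral is nonzero for some $a$, so $\beta'(s)$ exists. Then $\int F'\,(\beta'(s)+\im N)\,d\alpha_s=0$ for all $a$. A finite signed measure whose convolution with a Gaussian is constant is zero. Therefore
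\begin{equation}\label{vel}
\im N=-\beta'(s)\quad\text{on }\supp\alpha_s.
\end{equation}

\emph{The support of $\alpha_s$ has no isolated point.} Suppose that $\xi_0$ is one, with mass $c>0$, and let $D$ be a small disc centered at $\xi_0$. For $t$ near $s$, the function $\Phi(\cdot,t)$ is holomorphic on a fixed annulus around $\partial D$. By Lemma~\ref{burg} it equals $\Psi(\cdot,t)$ near the top and bottom of the annulus, and hence on both sides of the line $\beta(t)$. So the annulus has no mass, and \eqref{cont} holds with the contour $\partial D$ for
\[
M_j(t)=\int_D(\zeta-\xi_0)^j\,d\tilde\lambda_t.
\]
The mass in $D$ lies on a horizontal line, so $M_0M_2-M_1^2\ge0$ for all $t$ near $s$. At $t=s$ we have $M_0=c$ and $M_1=M_2=0$, and the residue theorem gives $M_2'=c^2$. Thus a nonnegative function vanishes at the interior point $s$ with derivative $c^3>0$, which is impossible.

\emph{Conclusion.} The function $\im N$ is real analytic on $\R$, so \eqref{vel} holds on all of $\R$. Letting $\xi\to-\infty$ gives $\beta'(s)=0$. Hence $E_t$ is locally constant on $U$.

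For $s\in U$, the measure $\lambda_s$ therefore satisfies condition (2) of the Main Theorem on its own rays. By (1), $E_t\subset E_s$ for all $t\in[s,T]$, and continuity forces $E_t=E_s$. Letting $s\to0$ in $U$, we get $E_t=E_0$ for all $t$. So $\mu$ satisfies (2) and is balanced.
\end{proof}

\end{document}
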